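\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title[Centralizer chains up to finite index]{Locally finite groups with the chain condition on centralizers up to finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Mt}{\widetilde{\mathfrak M}_c}
\newcommand{\Bc}{\mathfrak B}
\newcommand{\F}{\mathbb F}
\newcommand{\ov}{\overline}

\begin{document}

\begin{abstract}
We determine the structure of locally finite groups in which chains of centralizers stop up to bounded index. Under the uniform version of this condition we bound the centralizer dimension modulo the Hirsch--Plotkin radical.
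\end{abstract}
\maketitle

\section{Introduction}

The centralizer dimension $\cdim G$ of a group $G$ is the supremum of the lengths of strictly descending chains of centralizers. Borovik and Karhum\"aki \cite{BK} and, independently, Buturlakin \cite{Bu} proved that if $G$ is locally finite and $\cdim G$ is finite, then $G$ is, modulo a solvable normal subgroup, a finite extension of a direct product of finitely many simple groups of Lie type. We obtain a sharper conclusion for groups in which chains of centralizers stop only up to finite index.

For a sequence $g_1,g_2,\dots$ in $G$ put
\[
d_i=|C_G(g_1,\dots,g_{i-1}):C_G(g_1,\dots,g_i)|.
\]
The group $G$ is an \emph{$\Mt$-group, with bound $m$}, if no sequence has $d_1,\dots,d_m\geq m$. Groups of finite centralizer dimension, infinite extraspecial groups and subgroups of groups with a simple first-order theory are of this kind; see \cite{HK1}. More generally, call $G$ a \emph{$\Bc$-group} if for every sequence there is an integer $d$ such that $d_i\leq d$ for almost all $i$. Deleting terms of a sequence cannot decrease the remaining indices, so $\Mt$-groups are $\Bc$-groups. So are groups with the minimal condition on centralizers.

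\begin{theorem}\label{th:structure}
Let $G$ be a locally finite $\Bc$-group or, more generally, a locally finite group whose locally solvable subgroups are $\Bc$-groups. Then $G$ has a series of characteristic subgroups
\[
1\unlhd N\unlhd S\unlhd L\unlhd G
\]
with the following properties.
\begin{itemize}
\item[{\rm (a)}] $N$ is the Fitting subgroup $\Fit(G)$, and it is nilpotent.
\item[{\rm (b)}] $S/N$ is the center of $L/N$ and has finite Pr\"ufer rank.
\item[{\rm (c)}] $L/S$ is a direct product of finitely many simple groups of Lie type, twisted or untwisted, over infinite locally finite fields.
\item[{\rm (d)}] $L$ has finite index in $G$.
\end{itemize}
\end{theorem}

It would not be enough to assume that all $d_i$ are finite, as an infinite direct power of ${\rm Alt}_5$ shows. Under the uniform hypothesis we also get a uniform conclusion, which is of interest already for finite groups. Write $\HP(G)$ and $R(G)$ for the largest locally nilpotent and the largest locally solvable normal subgroup of a locally finite group $G$.

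\begin{theorem}\label{th:uniform}
There is a function $f$ such that every locally finite $\Mt$-group $G$ with bound $m$ satisfies
\[
\cdim G/\HP(G)\leq f(m)\quad\text{and}\quad \cdim G/R(G)\leq f(m).
\]
\end{theorem}

Buturlakin \cite{Bu} bounded $\cdim G/R(G)$ in terms of $\cdim G$. The first inequality goes beyond his theorem even for groups of finite centralizer dimension. We make no attempt to optimize $f$.

Hempel and Karhum\"aki ask at the end of \cite[Section 3]{HK1} whether the $\Mt$-condition passes to the quotient by the radical, in particular for pseudofinite groups, and whether a pseudofinite $\Mt$-group can be finitely generated. Theorem~\ref{th:uniform} settles both questions about pseudofinite groups.

\begin{corollary}\label{cor}
Let $G$ be a pseudofinite $\Mt$-group. Then its quotient by the solvable radical has finite centralizer dimension, and $G$ is not finitely generated.
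\end{corollary}

Finally, we find all groups that occur as $G/N$ in Theorem~\ref{th:structure}. Consider a central product of a periodic abelian group of finite rank and finitely many quasisimple groups of Lie type over infinite locally finite fields. Let $E_p$ be the product of the quasisimple factors of characteristic $p$. We call the group \emph{reductive} if the subgroups $E_p$ generate their direct product.

\begin{theorem}\label{th:converse}
The following conditions on a group $H$ are equivalent.
\begin{itemize}
\item[{\rm (a)}] $H\simeq G/\Fit(G)$ for a group $G$ as in Theorem~\ref{th:structure}.
\item[{\rm (b)}] $H\simeq G/\Fit(G)$ for a locally finite group $G$ with $\cdim G<\infty$.
\item[{\rm (c)}] $H$ has a reductive normal subgroup of finite index.
\end{itemize}
Such a group $H$ embeds in a direct product of finitely many linear groups, and so has finite centralizer dimension.
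\end{theorem}

All three theorems depend on the Classification of Finite Simple Groups.

\section{Proof of Theorem \ref{th:structure}}

All groups in this section are locally finite. Most of the work concerns locally solvable groups, since the theorems of Bryant \cite{Br} and of Bryant and Hartley \cite{BH} need the minimal condition on centralizers. We use the standard material of \cite{Go,Ro} on coprime action, central series and Hall subgroups without reference.

\subsection{Local arguments}

The $\pi$-component of a locally nilpotent group $P$ is denoted by $P_\pi$. If $X$ is locally solvable, then every countable $\pi$-subgroup of a factor group of $X$ is the image of a $\pi$-subgroup of $X$: take a union of nested Hall subgroups of finite subgroups. In particular, a normal $\pi'$-subgroup of $X$ with countable $\pi$-quotient has a complement.

\begin{fact}[{\cite[Chapter 1]{KW}}]\label{f:chernikov}
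A locally finite $p$-group without infinite elementary abelian subgroups is Chernikov. A periodic group of automorphisms of a Chernikov group is Chernikov.
\end{fact}

\begin{lemma}\label{l:local}
Let $G$ be a locally finite group.
\begin{itemize}
\item[(i)] If all $p$-subgroups of $G$ are solvable, their derived lengths are bounded.
\item[(ii)] Fix $h$ and choose a normal series $1=X_0\leq\dots\leq X_h=X$ in every finite subgroup $X$. Then $G$ has a normal series $1=G_0\leq\dots\leq G_h=G$ such that every finite subgroup of $G_j/G_{j-1}$ embeds in some $X_j/X_{j-1}$. If $K\leq G$ and $K\cap X\leq X_j$ for all $X$, then $K\leq G_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If finite $p$-subgroups $P_n$ have unbounded derived lengths, a union of nested Sylow $p$-subgroups of the groups $\langle P_1,\dots,P_n\rangle$ is not solvable.

(ii) Take an ultrafilter on the set of finite subgroups such that each element lies in almost all $X$. Let $G_j$ consist of the elements lying in almost all $X_j$. For a finite $Y\leq G$ we have $Y\cap G_j=Y\cap X_j$ for almost all $X$, and the assertions follow.
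\end{proof}

\subsection{Ladders and almost centralizers}

A \emph{ladder} consists of elements $a_i$ and subgroups $B_i$, $i=1,2,\dots$, such that
\[
[a_i,B_j]=1\ \text{ for } i<j,\qquad |B_i:C_{B_i}(a_i)|\geq i .
\]
A $\Bc$-group contains no ladder, and its subgroups are $\Bc$-groups.

\begin{lemma}\label{l:basic}
Let $G$ be a $\Bc$-group.
\begin{itemize}
\item[(i)] Every subset $X$ has a finite subset $F$ such that the indices $|C_G(F):C_G(F,x)|$, $x\in X$, are finite and bounded.
\item[(ii)] If $K\unlhd G$ is finite, then $G/K$ is a $\Bc$-group.
\item[(iii)] Call the members of some non-empty family of subgroups \emph{big}. Then there are a big subgroup $X$ and an integer $d$ such that $C_X(x)$ is not big whenever $x\in X$ has more than $d$ conjugates in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) or (iii) fails, we get a ladder by recursion. For (ii), apply (i) to a set of representatives of the given sequence, and note that the image of $C_G(F)$ has finite index in $C_{G/K}(F)$.
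\end{proof}

For $\Mt$-groups the next lemma is due to Hempel and Karhum\"aki \cite[Lemma 3.1]{HK2}. The commutator argument goes back to B.~H.~Neumann.

\begin{lemma}\label{l:almost}
Let $G$ be a $\Bc$-group, $H\unlhd G$, and $M=\{g\in G: |H:C_H(g)|<\infty\}$. Then $H$ has a subgroup $H_0\unlhd G$ of finite index such that $K=[M,H_0]$ is finite. Modulo any finite normal subgroup containing $K$, the centralizer of $H$ is the centralizer of a finite subset of $H$.
\end{lemma}

\begin{proof}
We first observe that
\begin{itemize}
\item[$(*)$] if $V,W\leq G$ and $|W:C_W(v)|\leq d$ for all $v\in V$, then the subgroup $W_0=\{w\in W:|V:C_V(w)|<\infty\}$ has index at most $d$ in $W$.
\end{itemize}
Indeed, for finite subgroups $W_1\leq W$ and $V_1\leq V$, the proportion of commuting pairs in $W_1\times V_1$ is at least $1/d$. As $V_1$ grows, the contribution of each $w\notin W_0$ tends to zero. Hence $|W_1:W_1\cap W_0|\leq d$.

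The indices $|H:C_H(a)|$, $a\in M$, are bounded, for otherwise there is a ladder with $a_i\in M$ and $B_i=C_H(a_1,\dots,a_{i-1})$. By $(*)$, the subgroup $H_0=\{h\in H:|M:C_M(h)|<\infty\}$ has finite index in $H$. Choose $a\in M$ with the largest number of $H_0$-conjugates, say $a^{h_1},\dots,a^{h_e}$. Then $M_1=C_M(h_1,\dots,h_e)$ has finite index in $M$. For $x\in M_1$ the elements $xa^{h_i}$ exhaust the $H_0$-conjugates of $xa$. So each $[x,h]$, $h\in H_0$, has the form $a^{h_i}(a^{h_j})^{-1}$. The identity $[xt,h]=[x,h]^t[t,h]$, with $t$ in a transversal of $M_1$ in $M$, now shows that $K$ is finitely generated, hence finite.

Choose $F\subseteq H$ as in Lemma~\ref{l:basic}(i) and containing a transversal of $H_0$. By $(*)$, $C_M(F)$ has finite index in $C_G(F)$, and it centralizes $H$ modulo $K$. So in the factor group in question the centralizer of $H$ has finite index in that of $F$. Adding finitely many elements to $F$ makes them equal.
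\end{proof}

\subsection{Locally nilpotent groups}

Bryant \cite{Br} proved the following proposition under the minimal condition on centralizers. We adapt his method and that of Derakhshan and Wagner \cite{DW}. A similar adaptation in \cite{HK2} shows that locally nilpotent $\Mt$-groups are solvable and that $\Mt$-groups have nilpotent Fitting subgroups. We use Baumslag's lemma \cite{Ba}: a nilpotent-by-finite $p$-group of finite exponent is nilpotent.

\begin{proposition}\label{p:nilpotent}
A periodic locally nilpotent $\Bc$-group $P$ is nilpotent-by-finite.
\end{proposition}

\begin{proof}
A non-central element of $P_p$ has at least $p$ conjugates, so almost all $P_p$ are abelian. Thus we may suppose that $P$ is a $p$-group and a counterexample. By Lemma~\ref{l:basic}(iii) we may assume that $C_P(x)$ is nilpotent-by-finite whenever it has infinite index. These assumptions pass to subgroups of finite index and to quotients by finite normal subgroups. Applying Lemma~\ref{l:almost} with $H=P$ and passing to $H_0/K$, we may also assume that every element with finitely many conjugates is central. This too passes to subgroups of finite index. Write $Z_n=Z_n(P)$.

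\smallskip
\emph{Step 1. For $n\geq1$, the center of $P/Z_n$ is the centralizer of a finite subgroup.}
A finite normal subgroup $K$ is central and $Z(P/K)=Z_1/K$, so factoring out $K$ does not change $P/Z_n$. By Lemma~\ref{l:almost} we may therefore assume that a finite subgroup $F$ satisfies $C_P(\gamma_jF)=C_P(\gamma_jP)$ for $j\leq n+1$. We show by induction on $k\leq n$ that $Y_k=\{y:[y,F]\leq Z_k\}$ equals $Z_{k+1}$; this is \cite[Lemma 2.5]{Br}.

The subgroup $Y_k$ centralizes $\gamma_{k+1}F$, hence $\gamma_{k+1}P$. Suppose that $1\leq j\leq k$ and $[Y_k,\gamma_{j+1}P]\leq Z_{k-j}$. Since also $[F,Y_k,\gamma_jP]\leq Z_{k-j}$, the Three Subgroups Lemma gives $[Y_k,\gamma_jP]\leq Y_{k-j}=Z_{k-j+1}$. Descending to $j=1$ we obtain $[Y_k,P]\leq Z_k$, as required.

In particular $Z_2>Z_1$. Take $u\in Z_2\smallsetminus Z_1$ with $u^p\in Z_1$. Then $C=C_P(u)$ is normal and nilpotent-by-finite, and $P/C$ is elementary abelian.

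\smallskip
\emph{Step 2. We may assume that $P/Z_1$ has finite exponent.}
The group $N=\Fit(C)$ is nilpotent and $P/N$ has finite exponent. For some finite $K\unlhd N$, the center of $\ov N=N/K$ is the centralizer of a finite subgroup $F$. Then $Z_2(\ov N)/Z(\ov N)$ embeds in ${\rm Hom}(F,Z(\ov N))$, so this and all higher upper central factors have exponent dividing $|F|$. Hence $\ov N/Z(\ov N)$ has finite exponent, and so does $N/Z(N)$ because $K$ is finite. Thus $A=Z(N)$ is an abelian normal subgroup with $P/A$ of finite exponent. We write $A$ additively.

The ascending chain $C_P(p^jA)$ stabilizes. Otherwise, for all $i$ and $j$ some element $a$ centralizes a subgroup $p^{j'}A$ but not $p^{j+i}A$. Then $|[p^jA,a]|>p^i$, and we get a ladder. Replacing $A$ by a suitable $p^jA$, we may assume that $[A,a]$ has infinite exponent for all $a\notin C_P(A)$.

Suppose that $P/C_P(A)$ is infinite. It contains an infinite elementary abelian subgroup $E$ by Fact~\ref{f:chernikov}. For an $E$-invariant $B\leq A$, let $E_B$ be the subgroup of those $a\in E$ for which $[B,a]$ has finite exponent. Then $E_A=1$. If $E/E_B$ is infinite, choose $D\leq E$ of order $p^2$ with $D\cap E_B=1$, and let $\langle a_0\rangle,\dots,\langle a_p\rangle$ be its subgroups of order $p$. Summing over these subgroups and over $D$ shows that $pB\leq\sum_i C_B(a_i)$. Hence $E/E_{B'}$ is infinite for some $B'=C_B(a_i)$, and $|B:B'|=|[B,a_i]|$ is infinite. Iteration gives a ladder. So $C_P(A)$ has finite index. We replace $P$ by it and choose $u$ and $C$ anew.

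\smallskip
\emph{Step 3.} Now $C$ is nilpotent, by Baumslag's lemma for $C/Z_1$. Suppose that $Z_j(C)\leq Z_n$ with $n\geq1$. Then $V=Z_{j+1}(C)Z_n/Z_n$ is a module of finite exponent for the abelian group $P/C$. By Step 1, $C_V(F)=C_V(P)$ for a finite subgroup $F$, and $[V,{}_lF]=1$ for some $l$ by Baumslag's lemma. As the operators commute, we can replace the $l$ copies of $F$ by $P$ one at a time. Hence $Z_{j+1}(C)\leq Z_{n+l}$. By induction $C$ lies in some $Z_n$, so $P$ is nilpotent, a contradiction.
\end{proof}

\subsection{Coprime action and the Frattini Argument}

The next inequality turns a chain condition up to finite index into a genuine one whenever the action is coprime. It underlies the proofs of both Theorem~\ref{th:structure} and Theorem~\ref{th:uniform}.

\begin{lemma}\label{l:trace}
Let a finite $\pi'$-group $E$ act on a locally solvable $\pi$-group $U$, and let $F\leq E$. If $|C_U(F):C_U(F,y)|\leq d$ for all $y\in E$, then $|C_U(F):C_U(E)|\leq d^2$.
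\end{lemma}

\begin{proof}
We may assume that $U$ is finite. Take an $E$-invariant series of $U$ whose factors are elementary abelian $p_j$-groups, and lift these factors to unitary complex representations $V_j$ of $E$. For $D\leq E$ put $n_j(D)=\dim C_{V_j}(D)$. By coprimeness,
\begin{equation}\label{e:lift}
\log|C_U(D)|=\sum_j n_j(D)\log p_j .
\end{equation}
Let $e$ be the orthogonal projection of $V_j$ onto $C_{V_j}(F)$. The operator $e(1-y)$ on $C_{V_j}(F)$ has norm at most $2$ and vanishes on $C_{V_j}(F,y)$. So its trace has absolute value at most $2(n_j(F)-n_j(\langle F,y\rangle))$. The average of these traces over $y\in E$ is $n_j(F)-n_j(E)$. Multiply by $\log p_j$ and sum over $j$.
\end{proof}

\begin{lemma}\label{l:coprime}
Let $U$ be a $\pi$-subgroup of a locally solvable $\Bc$-group $G$.
\begin{itemize}
\item[(i)] If a $\pi'$-subgroup $Y$ normalizes $U$, then $C_U(Y)=C_U(F)$ for a finite $F\leq Y$. Moreover $C_U(Y)$ maps onto $C_{U/K}(Y)$ for every $Y$-invariant $K\unlhd U$.
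\item[(ii)] If $U\unlhd G$ and $M/U$ is a countable normal $\pi'$-subgroup of $G/U$, then $M=U\rtimes Y$ for some $Y$, and $G=UN_G(Y)$.
\item[(iii)] If $Y$ is as in {\rm (i)} and $E=Y/C_Y(U)$ is a direct product of groups of prime order, then $E$ has finite rank.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemmas~\ref{l:basic}(i) and \ref{l:trace}, there is a finite $F_0\leq Y$ such that $|C_U(F_0):C_U(F)|$ is bounded for finite $F$ between $F_0$ and $Y$. Choose $F$ maximizing this index. The second assertion follows from the corresponding one for $F$.

(ii) It suffices to show that two complements $Y,Y'$ are conjugate under $U$. Write $Y=\bigcup F_n$ with $F_1\leq F_2\leq\dots$ finite and $C_U(F_1)=C_U(Y)$. Choose $u_n\in U$ with $F_n^{u_n}\leq Y'$. Conjugations by $u_n$ and $u_1$ agree on $F_1$, so $u_nu_1^{-1}\in C_U(Y)$. Hence $Y^{u_1}=Y'$.

(iii) Let $B\leq U$ be $E$-invariant with $E/C_E(B)$ of infinite rank. Then $E$ has an elementary abelian subgroup $F$ of arbitrarily large rank acting faithfully on $B$. The finitely many $E$-invariant subgroups $C_B(F_1)$, with $F_1$ maximal in $F$, generate $B$. So $E/C_E(B')$ has infinite rank for some $B'=C_B(F_1)$. By coprimeness $F_1$ permutes the cosets of $B'$ in $B$ faithfully, so $|B:B'|$ is as large as we please. By Lemma~\ref{l:trace} the same holds for $|B:C_B(a)|$ with a suitable $a\in F_1$. If $E$ had infinite rank, iteration starting from $B=U$ would give a ladder.
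\end{proof}

\subsection{Locally solvable groups}

Bryant and Hartley \cite{BH} showed that a periodic locally solvable group with the minimal condition on centralizers is nilpotent-by-abelian-by-finite. We extend this with the help of two classical theorems, which play a similar role in Khukhro's paper \cite{Kh}.

\begin{fact}[Hall and Higman \cite{HH}, Bryukhanova \cite{By}]\label{f:length}
The $q$-length of a finite solvable group is at most the derived length of its Sylow $q$-subgroup.
\end{fact}

\begin{fact}[Thompson \cite{Th}]\label{f:thompson}
If $a$ is an automorphism of coprime order of a finite solvable group $Y$, then the Fitting height of $Y$ is bounded in terms of the order of $a$ and the Fitting height of $C_Y(a)$.
\end{fact}

\begin{proposition}\label{p:solvable}
If $G$ is a periodic locally solvable $\Bc$-group, then $\Fit(G)$ is nilpotent and $G/\Fit(G)$ is abelian-by-finite of finite rank.
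\end{proposition}

\begin{proof}
\emph{Step 1. For each prime $q$, the group $G/O_{q,q'}(G)$ is Chernikov and its divisible part is a $q$-group.}
By Proposition~\ref{p:nilpotent}, Lemma~\ref{l:local} and Fact~\ref{f:length}, the finite subgroups of $G$ have bounded $q$-length, and $G$ has a finite normal series whose factors are $q$-groups or $q'$-groups. Put $U=O_q(G)$ and $M=O_{q,q'}(G)$. As for finite groups, $M/U$ contains its centralizer in $G/U$, and $O_q(G/M)$ contains its centralizer in $G/M$.

A countably infinite elementary abelian $q$-subgroup $E$ of $G/U$ would act faithfully on a countable subgroup $W$ of $M/U$. By Lemma~\ref{l:coprime}(ii) for the preimage of $WE$, some $q$-subgroup of $G$ would induce $E$ on a subgroup isomorphic to $W$. This contradicts Lemma~\ref{l:coprime}(iii). By Fact~\ref{f:chernikov} the $q$-subgroups of $G/U$, and hence those of $G/M$, are Chernikov. The claim follows from the second part of Fact~\ref{f:chernikov} and the equality $O_{q'}(G/M)=1$.

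\smallskip
\emph{Step 2. The finite subgroups of $G$ have bounded Fitting height.}
Suppose not. Call a subgroup big if it is a countable counterexample, and take $X$ and $d$ from Lemma~\ref{l:basic}(iii). Let $q>d$ be a prime. By Lemma~\ref{l:coprime}(ii), $O_{q,q'}(X)=O_q(X)\rtimes Y$ and $X=O_q(X)N_X(Y)$. By Step 1 for $X$, the subgroup $Y$ is big. If $a\in N_X(Y)$ is a $q$-element, then $C_Y(a)$ is big by Fact~\ref{f:thompson}, so $a$ has fewer than $q$ conjugates in $X$. Then $a$ commutes with all of them and lies in $O_q(X)$. Hence $X/O_q(X)$ is a $q'$-group.

Thus $X/\HP(X)$ involves only primes $q\leq d$. For each of these its finite subgroups have bounded $q$-length, so they have bounded Fitting height, a contradiction.

By Lemma~\ref{l:local}(ii), $G$ has a finite normal series with locally nilpotent factors. So in every section of $G$ the Hirsch--Plotkin radical contains its centralizer. Put $P=\HP(G)$ and $H=G/P$; bars denote images in $H$. Let $D$ be the subgroup of elements of $\HP(H)$ with finitely many conjugates in $H$. The groups $H/C_H(D)$ and $H/C_H(D_q)$ are residually finite. The latter is also Chernikov, by Step 1 and Fact~\ref{f:chernikov}, and hence finite.

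\smallskip
\emph{Step 3. The conjugacy classes of $H$ contained in $D$ have bounded size.}
Suppose not. Now call $X\leq G$ big if it is countable and the $\ov X$-classes in $\ov X\cap D$ have unbounded sizes. Take $X$ and $d$ from Lemma~\ref{l:basic}(iii). Choose $\alpha\in\ov X\cap D$ with more than $d$ conjugates in $\ov X$. Let $\tau$ be the set of primes dividing its order, and put
\[
M=C_{\ov X}(\alpha)\cap O_{\tau'}(H).
\]
By Step 1, $C_{\ov X}(\alpha)/M$ is Chernikov and its divisible part is a $\tau$-group. This part lifts to a divisible subgroup of $\ov X$, which must centralize $D$. Hence $MC_{\ov X}(D)$ has finite index in $\ov X$. The classes in $D_\tau$ have bounded size, so the $M$-classes in $\ov X\cap D_{\tau'}\leq M$ do not. Thus every subgroup of $X$ whose image contains $M$ is big.

Let $X_1$ be the preimage of $\langle\alpha\rangle\times M$ in $X$, and let $V=(X\cap P)_{\tau'}$. The preimage of $\langle\alpha\rangle$ in $X_1/V$ is a normal $\tau$-subgroup. By Lemma~\ref{l:coprime}(ii) it lifts to a $\tau$-subgroup $W$ with $X_1=VN_{X_1}(W)$. Then $N_{X_1}(W)=W\rtimes Y$ for a $\tau'$-group $Y$, and $\ov Y=M$. By Lemma~\ref{l:coprime}(i), $\alpha$ has a preimage $a\in C_W(Y)$. Now $C_X(a)$ is big, although $a$ has more than $d$ conjugates in $X$, a contradiction.

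\smallskip
\emph{Step 4. The subgroup $A=C_H(D)$ is abelian and has finite index in $H$.}
Take $\alpha\in D$ with the largest class, and define $\tau$ as before. For $\beta\in D_{\tau'}$ we have $C_H(\alpha\beta)=C_H(\alpha)\cap C_H(\beta)$, so $C_H(\alpha)$ centralizes $D_{\tau'}$. Hence $A$ contains $C_H(\alpha)\cap C_H(D_\tau)$ and has finite index. A primary component $Q$ of $\HP(A)$ is Chernikov. Its divisible part lies in $D$, and so is central in $Q$. Therefore $Q$ has finitely many elements of each order, and $Q\leq D$. Thus $\HP(A)$ is central in $A$, which forces $A=\HP(A)$.

\smallskip
\emph{Step 5. The group $A$ has finite rank.}
Suppose that the finite groups $E_q=\Omega_1(A_q)$ have unbounded ranks. For a set of primes $\pi$ with $q\notin\pi$, the group $E_q$ acts on $P_\pi$ through a $q$-subgroup mapping onto it. The kernel consists of the elements whose preimages induce inner automorphisms of $P_\pi$. Let $r_q(\pi)$ be the rank of $E_q$ modulo this kernel; it is subadditive in $\pi$. The centralizer of $P_{q'}$ in the preimage of $E_q$ is normal in $G$ and is a $q$-group modulo its center, so it lies in $P$. Hence $r_q(\pi_q)$ is the rank of $E_q$ for some finite set $\pi_q$ not containing $q$.

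There is a set of primes $\sigma$ such that the numbers $r_q(\sigma')$, $q\in\sigma$, are unbounded. Indeed, if $r_q(\{p\})$ is unbounded for some $p$, take $\sigma=\{p\}'$. Otherwise put $\tau_0=\varnothing$, choose $q_n\notin\tau_{n-1}$ with $r_{q_n}(\pi_{q_n}\smallsetminus\tau_{n-1})\geq n$, and put $\tau_n=\tau_{n-1}\cup\{q_n\}\cup\pi_{q_n}$. Then $\sigma=\{q_1,q_2,\dots\}$ will do. A $\sigma$-subgroup of $G$ mapping onto $\prod_{q\in\sigma}E_q$ induces on $P_{\sigma'}$ a factor group of this product of infinite rank. This contradicts Lemma~\ref{l:coprime}(iii).

\smallskip
By Proposition~\ref{p:nilpotent}, $\Fit(G)=\Fit(P)$ is nilpotent and has finite index in $P$. The preimage of $A$ in $G/\Fit(G)$ has finite rank and finite derived subgroup. So the centralizers of its finite subgroups have bounded index in it, and it is center-by-finite.
\end{proof}

\subsection{The simple factors}\label{s:simple}

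From now on $G$ satisfies the hypothesis of Theorem~\ref{th:structure}, $R=R(G)$ and $\ov G=G/R$. By Proposition~\ref{p:solvable}, every locally solvable subgroup of $\ov G$ is an extension of a nilpotent group by an abelian-by-finite group of finite rank. No non-trivial subnormal subgroup of $\ov G$ is locally solvable.

Buturlakin \cite{Bu} finds the simple factors by means of a theorem of Kegel which requires conjugacy of Sylow subgroups. We reduce instead to linear groups.

\begin{fact}[Khukhro and Shumyatsky \cite{KS}]\label{f:KS}
A finite group has a normal series, of length bounded in terms of the derived length of its Sylow $2$-subgroup, in which each factor is solvable or a direct product of non-abelian simple groups.
\end{fact}

\begin{fact}[\cite{BK,Bu}]\label{f:BK}
A non-trivial locally finite group $M$ with $\cdim M<\infty$ and $R(M)=1$ has a simple subnormal subgroup which is finite or of Lie type over a locally finite field.
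\end{fact}

\begin{lemma}\label{l:socle}
$\ov G$ has a characteristic subgroup $K=K_1\times\dots\times K_t$ with trivial centralizer, where each $K_i$ is non-abelian simple, and either finite or of Lie type.
\end{lemma}

\begin{proof}
By the Feit--Thompson and Baer--Suzuki theorems, a finite non-solvable group has a section which is dihedral of order $2r$ for an odd prime $r$. A minimal subgroup mapping onto this section is solvable. An infinite direct product of such dihedral groups is not an extension of a nilpotent group by a group of finite rank. Hence
\begin{itemize}
\item[$(**)$] $\ov G$ contains no direct product of infinitely many subgroups none of which is locally solvable.
\end{itemize}
By Lemma~\ref{l:local}(i), the $2$-subgroups of $\ov G$ have bounded derived length. So large alternating groups are not sections of $\ov G$. By the Classification, the finite non-abelian simple sections of $\ov G$ are all linear of some fixed degree $n$.

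Let $J\neq1$ be subnormal in $\ov G$. It has a subnormal subgroup $U\ne1$ in which no two non-trivial subnormal subgroups centralize each other, since otherwise repeated splitting contradicts $(**)$. Apply Lemma~\ref{l:local}(ii) to $U$ and the series of Fact~\ref{f:KS}, padded so that the two kinds of factors alternate. Let $M$ be the first non-trivial term. It is not locally solvable, so each of its finite subgroups embeds in a direct product of linear groups of degree $n$.

Let $1\neq X\leq M$ be finite. By the choice of $U$, the normal closures in $M$ of the non-trivial elements of $X$ have a common element $y\neq1$. The same holds for their normal closures in some finite subgroup $Y\geq X$ of $M$. A representation of $Y$ of degree $n$ which is non-trivial on $y$ is then faithful on $X$. By Mal'cev's local theorem \cite[Chapter 2]{We}, $M$ is linear, so $\cdim M<\infty$. By Fact~\ref{f:BK}, $J$ contains a simple subnormal subgroup which is finite or of Lie type.

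The simple subnormal subgroups of $\ov G$ generate their direct product $K$, and there are finitely many of them by $(**)$. Applying the previous conclusion to each of them, and to $C_{\ov G}(K)$, completes the proof.
\end{proof}

\subsection{Field automorphisms}

We need some standard properties of groups of Lie type; see \cite{Ca}, \cite[Chapter 2]{GLS} and \cite[Section 2.7]{BK}. For a Steinberg group, $\F$ means the larger of its two fields.

\begin{fact}\label{f:lie}
Let $K$ be a simple group of Lie type over a locally finite field $\F$, with standard Borel subgroup $UT$ and group of field automorphisms $\Phi\simeq\Aut\F$. Then $\Phi$ is abelian and normalizes $U$ and $T$, and $|\Aut K:K\Phi|$ is finite and bounded in terms of the Lie rank. There is a $T\Phi$-invariant section $U_1/U_2\simeq\F^+$ of $U$ on which $\Phi$ acts naturally and $T$ induces the multiplications by a subgroup $\Lambda$ of index at most $3$ in $\F^*$.
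\end{fact}

\begin{lemma}\label{l:finite}
The subgroup $K$ of Lemma~\ref{l:socle} has finite index in $\ov G$.
\end{lemma}

\begin{proof}
Regard $\ov G$ as a subgroup of $\Aut K$. Let $\Phi_i$ be the group of field automorphisms of $K_i$ if $K_i$ is infinite, and $\Phi_i=1$ otherwise. Put $\Delta=\ov G\cap\prod\Phi_i$. Then $K\Delta$ has finite index in $\ov G$. Suppose that $\Delta$ has infinite projection to $\Phi_1$, say, and use the notation of Fact~\ref{f:lie} for $K_1$.

The solvable group $UT\Delta$ has a subgroup $J$ of finite index with $J'$ nilpotent. Some $\varphi\in J\cap\Delta$ acts non-trivially on $\F$. The scalars induced by $J\cap T$ form a subgroup of finite index in $\F^*$, so they lie in no proper subfield. Hence for some $t\in J\cap T$ the element $s=[t,\varphi]\in J'$ acts on $U_1/U_2$ as a scalar different from $1$. For $x\in(J\cap U_1)\smallsetminus U_2$, no commutator $[x,s,\dots,s]$ is trivial. This contradicts the nilpotency of $J'$.
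\end{proof}

\subsection{End of proof}

By Proposition~\ref{p:solvable}, $N=\Fit(G)=\Fit(R)$ is nilpotent. We now work modulo $N$. Then $R$ is abelian-by-finite of finite rank, and so has a characteristic abelian subgroup $A$ of finite index. Let $M/R$ be the product of the infinite $K_i$. By Lemma~\ref{l:finite}, $M$ has finite index in $G$.

A subgroup of finite index in $M$ which contains $A$ supplements $R$, so its index is at most $|R:A|$. Hence there is a smallest such subgroup $L$. It is characteristic, and $L/A$ has no proper subgroup of finite index. Therefore $L$ centralizes $R/A$ and all finite characteristic subgroups of $A$, whose union is $A$.

Put $S=L\cap R$, so that $L/S\simeq M/R$. The derived subgroup of $L/A$ has finite index, so $L/A$ is perfect. For $s\in S$ the map $x\mapsto[x,s]$ is a homomorphism from $L/A$ to $A$, and is therefore trivial. Thus $S=Z(L)$, and Theorem~\ref{th:structure} is proved. \hfill$\square$

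\section{Proof of Theorem \ref{th:uniform}}

By Lemma~\ref{l:local}(ii), applied to the series $1\leq\Fit(X)\leq X$, every finite subgroup of $G/\HP(G)$ embeds in $X/\Fit(X)$ for a finite $X\leq G$. The same argument works for $R(G)$. So we assume that $G$ is finite, and put $N=\Fit(G)$ and $H=G/N$. In this section ``bounded'' means bounded in terms of $m$.

\subsection{Staircases}

A \emph{staircase} of length $n$ is a sequence of pairs $(a_i,b_i)$, $1\leq i\leq n$, with $[a_i,b_j]=1$ for $i<j$ and $[a_i,b_i]\neq1$. The centralizer dimension is the supremum of the lengths of staircases. We may delete pairs, and we may exchange the roles of the $a_i$ and $b_i$ by reversing the order.

Put $A_i=\langle a_1,\dots,a_i\rangle$ and $B_i=\langle b_i,\dots,b_n\rangle$, and let $K$ be a normal subgroup of the ambient finite group $X$. Whenever $A_iK=A_{i-1}K$, we can replace $a_i$ by an element of $A_{i-1}a_i\cap K$ and still have a staircase. The same applies to $b_i$ when $B_iK=B_{i+1}K$. If $\Omega$ counts prime factors with multiplicity, we obtain
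\begin{equation}\label{e:ext}
\cdim X\leq\cdim K+2\,\Omega(|X/K|);
\end{equation}
compare \cite[Proposition 1.1]{Bu}.

\subsection{Control of coprime sections}

\begin{lemma}\label{l:k}
There is a bounded number $k$ with the following property. If, in a section of $G$, a $\pi'$-group $Y$ normalizes a solvable $\pi$-group $U$, then every staircase with all $a_i\in Y$ and all $b_i\in U$ has length at most $k$.
\end{lemma}

\begin{proof}
We must bound strict chains $C_U(Y_0)>C_U(Y_1)>\cdots$ with $Y_0\leq Y_1\leq\dots\leq Y$. Suppose first that $UY\leq G$, and choose the least $s$ with $2^s>m^2$. By Lemma~\ref{l:trace} there is $g_j\in Y_{js}$ whose centralizer in $C_U(Y_{(j-1)s})$ has index greater than $m$. So the chain has length less than $ms$.

In general, let $X\leq G$ be minimal among the subgroups mapping onto $UY$. The kernel lies in the Frattini subgroup of $X$, so the preimage of $U$ is solvable. Let $U^*$ be a Hall $\pi$-subgroup of this preimage, and $Y^*$ a complement to $U^*$ in $N_X(U^*)$. By the Frattini Argument, $Y^*$ maps onto a conjugate of $Y$. The fixed points in $U^*$ of a subgroup of $Y^*$ map onto its fixed points in $U$, so the chain lifts to $U^*Y^*$.
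\end{proof}

The treatment of field automorphisms in the next lemma follows \cite{Bu}.

\begin{lemma}\label{l:top}
Let $X$ be a section of $G$. Then $\cdim X/R(X)$ is bounded. Moreover $X$ has a subnormal series of bounded length in which each factor is solvable, or has bounded order, or is simple of Lie type of bounded rank.
\end{lemma}

\begin{proof}
We may assume that $R(X)=1$. Let $K=K_1\times\dots\times K_t$ be the socle. By Lemma~\ref{l:k}, no section of $G$ is a direct product of $k+1$ dihedral groups of orders $2r_i$ with $r_i$ odd primes. Hence $t\leq k$, and alternating sections have bounded degree. So each $K_i$ has bounded order or is of Lie type of bounded rank. In particular the $K_i$ are linear of bounded degree, and $\cdim K$ is bounded.

Let $\Phi_i=1$ in the first case, and let $\Phi_i$ be the group of field automorphisms in the second. Put $\Delta=X\cap\prod\Phi_i$. Then $K\Delta$ has bounded index in $X$. Consider the cyclic projection $\Delta_i$ of $\Delta$ to $\Phi_i$, where $K_i$ has characteristic $p$, and use Fact~\ref{f:lie}. Distinct $p'$-subgroups of $\Delta_i$ have distinct fixed points in $\F^+$. Distinct $p$-subgroups have distinct fixed points in $\Lambda$, unless one of the fixed fields has order $2$. Lemma~\ref{l:k} gives $\Omega(|\Delta_i|)\leq2k+1$. So $\Omega(|X/K|)$ is bounded, and \eqref{e:ext} applies. The required series passes through $K$ and the core of $K\Delta$.
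\end{proof}

This proves the second inequality of Theorem~\ref{th:uniform}.

\subsection{Sylow subgroups of $H$}

\begin{lemma}\label{l:sylow}
The Sylow subgroups of $H$ have bounded centralizer dimension, and those of $R(H)$ have bounded rank.
\end{lemma}

\begin{proof}
A Sylow $q$-subgroup of $H$ can be identified with one of $G/O_q(G)$. It acts on $U=O_{q'}(R(G)/O_q(G))$, inducing a group $Q$, and its intersection with $R(G)/O_q(G)$ acts faithfully. So it embeds in $Q\times G/R(G)$, and it suffices to bound the rank and the centralizer dimension of $Q$.

Let $V=\bigoplus V_j$ be the faithful complex representation of $Q$ constructed as in Lemma~\ref{l:trace}. By \eqref{e:lift} and Lemma~\ref{l:k}, chains of pointwise stabilizers of subspaces of $V$ have length at most $k$. So every subgroup of $Q$ is faithful on a sum of at most $k$ of its irreducible constituents. In particular, abelian subgroups have rank at most $k$. The rank of a finite $q$-group is bounded in terms of the ranks of its abelian subgroups, so $Q$ has bounded rank.

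Let $W_0\leq V$ be irreducible for $Q_0=Q$. If the group induced by $Q_i$ on $W_i$ has a normal subgroup $C_q\times C_q$, then $W_i$ is induced from an eigenspace $W_{i+1}$ of this subgroup. The space $W_{i+1}$ is irreducible for a subgroup $Q_{i+1}$ of index $q$, and $C_Q(W_{i+1})>C_Q(W_i)$. After at most $k$ steps we reach a group whose abelian normal subgroups are cyclic. It has a cyclic subgroup of index at most $2$ \cite[Theorem 5.4.10]{Go}. Thus $\dim W_0\leq q^{k+1}$.

Since $Q$ is monomial, it has an abelian normal subgroup $A$ such that $Q/A$ has exponent dividing $q^{k+1}$. The composition length of a finite $q$-group of rank $r$ and exponent $q^e$ is bounded in terms of $r$ and $e$. So $\Omega(|Q/A|)$ is bounded, and \eqref{e:ext} applies.
\end{proof}

\subsection{Solvable subgroups detect long chains}

\begin{fact}[Larsen and Pink {\cite[Theorem 0.2]{LP}}]\label{f:LP}
A non-abelian simple section of a finite linear group of degree $n$ in characteristic $p$ either has order bounded in terms of $n$, or is of Lie type in characteristic $p$.
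\end{fact}

Below, ``many'' refers to a number which, for fixed $m$, tends to infinity with $n$.

\begin{lemma}\label{l:detect}
For every chain $C_0>\dots>C_n$ of subgroups of $H$ there is a solvable subgroup $B$ such that many of the groups $B\cap C_i$ are distinct.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:top} and Fact~\ref{f:LP}, there is a set $\tau\ni2$ of boundedly many primes such that every non-abelian simple section of $H$ has bounded order or is of Lie type, of bounded rank, in a characteristic from $\tau$. If some $p\in\tau$ divides many indices $|C_{i-1}:C_i|$, take nested Sylow $p$-subgroups of the $C_i$. Otherwise we can pass to a segment with many terms and assume that $|C_0:C_n|$ is a $\tau'$-number.

Take a series of $C_0$ as in Lemma~\ref{l:top}. In one of its factors $M/K$, many of the projections $X_i=(C_i\cap M)K/K$ are distinct. The indices $|M/K:X_i|$ and $|K:K\cap C_i|$ are $\tau'$-numbers.

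Suppose that $M/K$ is of Lie type in characteristic $p\in\tau$. Then all $X_i$ contain one Sylow $p$-subgroup $U$ of $M/K$. By the Bruhat decomposition, the normal closure of $U$ in $X_i$ is generated by conjugates of $U$ under elements of the Weyl group. So there are boundedly many possibilities for it, and we keep many distinct $X_i$ for which it is the same group $O$. Replace $K$ and $M$ by the preimages of $O$ and of its normalizer. The new factor $M/K$ is abelian, by the Frattini Argument for $U$. The projections that we kept remain distinct, and their indices $|K:K\cap C_i|$ are unchanged.

So we may assume that $M/K$ is solvable. Let $T$ be a Sylow $2$-subgroup of $K$ lying in all the remaining $C_i$. Then $B=N_M(T)$ is solvable by the Feit--Thompson Theorem, and $B\cap C_i$ covers $(C_i\cap M)K/K$ by the Frattini Argument.
\end{proof}

\subsection{Separating the primes}

Take a staircase of length $n$ in $H$, and apply Lemma~\ref{l:detect} to $C_i=C_H(a_1,\dots,a_i)$. Choose a Sylow basis of $B$ whose intersection with each $B\cap C_i$ is a Sylow basis of that group. If $B\cap C_{i-1}\neq B\cap C_i$, choose a new $b_i\in C_{i-1}\smallsetminus C_i$ in a member of the basis. Delete the other pairs, and then repeat the procedure for the $a_i$.

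We obtain a staircase with many pairs in which $a_i$ is a $q_i$-element and $b_i$ is a $p_i$-element, for some primes $q_i$ and $p_i$. Any set of the $a_i$ generates a group whose order involves only the corresponding primes $q_i$, and likewise for the $b_i$.

\begin{lemma}\label{l:primes}
Each prime occurs boundedly many times among the $q_i$ and $p_i$.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the length of the staircase when all $q_i$ equal $q$. Let $A$ and $B$ be generated by the $a_i$ and by the $b_i$, respectively, and put $R=R(H)$. By Lemma~\ref{l:top}, the centralizers of the subgroups $A_i$ in $H/R$ change boundedly often. Passing to a segment on which they are constant, we may assume that $[A,B]\leq R$.

Let $W=O_{q'}(R)$. By Lemma~\ref{l:k}, $C_W(A_{i-1})=C_W(A_i)$ for all but at most $k$ values of $i$. For such $i$ we have $[a_i,b_i]\notin W$. Otherwise $b_i$ centralizes $A_i$ modulo $W$, so by Sylow's Theorem conjugation by $b_i$ agrees on $A_i$ with conjugation by some $w\in W$. Then $w\in C_W(A_{i-1})=C_W(A_i)$, and $b_i$ commutes with $a_i$, which is false. So we can delete at most $k$ pairs and work modulo $W$.

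Now $Q=O_q(RA)$ is normalized by $B$. The Frattini quotient of $O_q(R)$ has bounded dimension $r$ by Lemma~\ref{l:sylow}. Its centralizer in $R$ is $O_q(R)$, so its centralizer in $RA$ lies in $Q$. Hence $|AQ/Q|\leq q^{r^2}$. After deleting at most $r^2$ pairs and modifying the $a_i$ as in the proof of \eqref{e:ext}, we have $a_i\in Q$ for all $i$. The pairs with $p_i=q$ lie in a $q$-group, so their number is bounded by Lemma~\ref{l:sylow}. The other $b_i$ generate a $q'$-group normalizing $Q$, so there are at most $k$ of them.
\end{proof}

\subsection{Lifting to $G$}

Suppose that $n$ is large enough. By Lemma~\ref{l:primes} we can select $m$ pairs such that the sets $\{p_i,q_i\}$ are pairwise disjoint and all $p_i\geq m$. We lift them to $G$, preserving the relations $[a_i,b_j]=1$ for $i<j$.

As $N$ is nilpotent, $G$ is the fiber product over $H$ of the groups $G/N_{p'}$. So it suffices to lift to each $G/N_{p'}$, an extension of a $p$-group by $H$. Choose $t$ such that $p\notin\{p_i,q_i\}$ for $i\neq t$. The commuting $p'$-groups $A_{t-1}$ and $B_{t+1}$ generate a $p'$-group, which lifts isomorphically. This lifts $a_i$ for $i<t$ and $b_j$ for $j>t$. Centralizers of $p'$-subgroups map onto the centralizers of their images. So we can lift each $a_i$ with $i\geq t$ to an element centralizing the lift of $B_{i+1}$, and each $b_j$ with $j\leq t$ to an element centralizing the lift of $A_{j-1}$. All the required relations hold.

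Let $g_i,h_i\in G$ be the resulting lifts of $a_i,b_i$. Then $h_i\in C_G(g_1,\dots,g_{i-1})$, so
\[
d_i\geq|\langle h_i\rangle:C_{\langle h_i\rangle}(g_i)|\geq|\langle b_i\rangle:C_{\langle b_i\rangle}(a_i)|\geq p_i\geq m
\]
for $i=1,\dots,m$. This is impossible, so $\cdim H$ is bounded. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor}]
The group $G$ is elementarily equivalent to an ultraproduct of finite $\Mt$-groups with a common bound $m$. Wilson's formula defines the solvable radical in all finite groups, and by \cite[Section 2.3 and Theorem 3.3]{HK1} it also defines the solvable radical $R$ of $G$. A bound on the centralizer dimension is a first-order property, so $\cdim G/R\leq f(m)$. By \cite[Theorem 3.7]{HK1}, a pseudofinite $\Mt$-group for which $G/R$ is an $\Mt$-group is not finitely generated.
\end{proof}

\section{Proof of Theorem \ref{th:converse}}

Finite groups of Lie type over large fields have no exceptional Schur multipliers \cite[\S 6.1]{GLS}, and multipliers commute with direct limits. So a quasisimple group of Lie type over an infinite locally finite field of characteristic $p$ is a central quotient of the simply connected group. The latter is linear over $\ov\F_p$, and its center is a finite $p'$-group. Clearly (b) implies (a).

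\subsection{From (a) to (c)}

In the notation of Theorem~\ref{th:structure}, $L/N$ is a central product of $S/N$ and finitely many quasisimple groups. Let $K$ be one of them, of characteristic $p$. Let $X\leq G$ be the preimage of a maximal unipotent subgroup of $K$. Then $X/N$ is an infinite $p$-group of finite exponent, so by Proposition~\ref{p:solvable} the nilpotent group $\Fit(X)\geq N$ has finite index in $X$. Its $p$-component centralizes $N_{p'}$ and has infinite image in $K$. Hence the normal subgroup $C_G(N_{p'})N/N$ contains $K$, and so contains $E_p$.

Let $Y/N=E_p\cap\prod_{q\neq p}E_q$, an abelian normal subgroup of $G/N$. Elements of $Y$ induce inner automorphisms on both $N_{p'}$ and $N_p$, so $Y=NC_Y(N)$. The normal subgroup $C_Y(N)$ is nilpotent of class at most $2$. Hence $Y=N$, and $L/N$ is reductive.

\subsection{From (c) to (b)}

Let $H_0\unlhd H$ be reductive of finite index, with center $Z$. Let $\pi$ consist of $2$, $3$ and the characteristics of the quasisimple factors. For $p\in\pi$ put
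\[
M_p=Z_p\prod_{q\neq p}E_q .
\]
These subgroups have trivial intersection. Indeed, the intersection is central. If it contains an element $h$ of prime order $r$, then $h\in\prod_{q\neq p}Z(E_q)$ for every $p\in\pi\smallsetminus\{r\}$. As the product of the $E_q$ is direct, $h$ lies in the $r'$-group $Z(E_r)$, a contradiction.

The group $H_0/M_p$ is the quotient, by a finite central subgroup, of the direct product of $Z_{p'}$ and finitely many simply connected groups of characteristic $p$. Hence it is linear over $\ov\F_p$ \cite[Theorem 6.4]{We}. It has no non-trivial normal $p$-subgroup, so the sum of the composition factors of a faithful module is again faithful. Induce this module from $H_0$ to $H$, and let $V_p$ be the direct sum of the composition factors of the result. By Clifford's Theorem, $\bigoplus_{p\in\pi}V_p$ is faithful on $H_0$. Add the regular module of $H/H_0$ over a finite field of coprime characteristic, and call the sum $V$.

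Now $H$ acts faithfully on $V$, which is a direct sum of finitely many finite-dimensional irreducible modules over locally finite fields. The group $G=V\rtimes H$ is locally finite and embeds in a finite direct product of affine groups. So $G$ and $H$ have finite centralizer dimension. A nilpotent normal subgroup of $G$ has a non-zero fixed vector in each irreducible summand, and therefore acts trivially on it. Thus $\Fit(G)=V$ and $G/\Fit(G)\simeq H$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ba} G. Baumslag, Wreath products and $p$-groups, Proc. Cambridge Philos. Soc. 55 (1959), 224--231.

\bibitem{BK} A. Borovik and U. Karhum\"aki, Locally finite groups of finite centralizer dimension, J. Group Theory 22 (2019); arXiv:1804.07957.

\bibitem{Br} R. M. Bryant, Groups with the minimal condition on centralizers, J. Algebra 60 (1979), 371--383.

\bibitem{BH} R. M. Bryant and B. Hartley, Periodic locally soluble groups with the minimal condition on centralizers, J. Algebra 61 (1979), 328--334.

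\bibitem{By} E. G. Bryukhanova, Connection between the $2$-length and the derived length of a Sylow $2$-subgroup of a finite solvable group, Math. Notes 29 (1981), 85--90.

\bibitem{Bu} A. A. Buturlakin, The structure of locally finite groups of finite $c$-dimension, J. Algebra Appl. 18 (2019); numbering as in arXiv:1805.00910.

\bibitem{Ca} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem{DW} J. Derakhshan and F. O. Wagner, Nilpotency in groups with chain conditions, Quart. J. Math. 48 (1997), 453--466.

\bibitem{Go} D. Gorenstein, \emph{Finite Groups}, Harper and Row, 1968.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, Proc. London Math. Soc. (3) 6 (1956), 1--42.

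\bibitem{HK1} N. Hempel and U. Karhum\"aki, Solvability of the radical in pseudo-finite groups with the DCC on centralizers up to finite index, arXiv:2605.03735.

\bibitem{HK2} N. Hempel and U. Karhum\"aki, A Fitting theorem for groups with a DCC on centralizers, arXiv:2612.07491.

\bibitem{KW} O. H. Kegel and B. A. F. Wehrfritz, \emph{Locally Finite Groups}, North-Holland, 1973.

\bibitem{Kh} E. I. Khukhro, On solubility of groups with bounded centralizer chains, Glasgow Math. J. 51 (2009), 49--54.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, Israel J. Math. 207 (2015), 507--525.

\bibitem{LP} M. J. Larsen and R. Pink, Finite subgroups of algebraic groups, J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem{Ro} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{Th} J. G. Thompson, Automorphisms of solvable groups, J. Algebra 1 (1964), 259--267.

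\bibitem{We} B. A. F. Wehrfritz, \emph{Infinite Linear Groups}, Springer, 1973.

\end{thebibliography}

\end{document}
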